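\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newcommand{\FNorm}[1]{\left\|#1\right\|_F}
\newcommand{\FNormS}[1]{\left\|#1\right\|_F^2}
\newcommand{\TNorm}[1]{\left\|#1\right\|_2}
\newcommand{\TNormS}[1]{\left\|#1\right\|_2^2}
\newcommand{\Rend}{R_{\mathrm{end}}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Short Proof of the Approximation Bounds for the\\
Column Subset Selection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of approximating an $m\times n$ matrix $A$ in the span of
exactly $k$ of its columns. Boutsidis, Mahoney, and Drineas showed that
$O(\min\{mn^2,m^2n\})$ time is enough to come within a factor
$\Theta(k\log^{1/2}k)$ of the best rank-$k$ approximation $A_k$ in the Frobenius
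norm, with a companion bound in the spectral norm. We give a half-page proof of
both guarantees. Our algorithm raises the $k$ leading singular values of $A$ to
the level of the largest, and then takes $k$ greedy Gram--Schmidt steps. A single
induction shows that the selected columns $C$ always satisfy
$$
\TNorm{A-P_CA}\le\FNorm{A-P_CA}\le\sqrt{k+1}\,\FNorm{A-A_k}.
$$
This stronger bound was first obtained in the same running time by Osinsky. The
present proof needs only the singular value decomposition and the Pythagorean
theorem. It involves no probability, determinants, matrix inverses, or oblique
projections.
\end{abstract}

\section{Introduction}

This note concerns the following way of summarizing a matrix by a few of its own
columns.

\begin{definition}
\textbf{(The CSSP)} In the \textsc{Column Subset Selection Problem}, the input is
$A\in\mathbb{R}^{m\times n}$ and an integer $1\le k\le n$. A solution is an
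$m\times k$ column submatrix $C$ of $A$. Its cost, to be made as small as possible,
is the spectral or Frobenius norm of $A-P_CA$, where $P_C$ is the orthogonal
projection onto the range of $C$.
\end{definition}

\subsection{Complexity of the CSSP}

Exact minimization in the Frobenius norm is NP-hard~\cite{Shi21}. It is customary
to compare the cost of a solution with the error of the best rank-$k$ approximation
$A_k$. In the Frobenius norm, no method can guarantee a ratio below
$\sqrt{k+1}$~\cite[Prop.~3.3]{DRVW06}.

\subsection{Our main results}

The main theorem of Boutsidis, Mahoney, and Drineas~\cite[Theorem~1]{BMD} asserts
the existence of an $O(\min\{mn^2,m^2n\})$ time algorithm whose $k$ columns
satisfy, with probability at least $0.8$,
\begin{align}
\TNorm{A-P_CA}&\le\Theta\big(k\log^{1/2}k\big)\TNorm{A-A_k}
 +\Theta\big(k^{3/4}\log^{1/4}k\big)\FNorm{A-A_k},\label{eqn:bmd2}\\
\FNorm{A-P_CA}&\le\Theta\big(k\log^{1/2}k\big)\FNorm{A-A_k}.\label{eqn:bmdF}
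\end{align}
We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm (Algorithm~1 below) which, given
$A\in\mathbb{R}^{m\times n}$ and $1\le k\le n$, uses $O(\min\{mn^2,m^2n\})$ time to
find a matrix $C$ of exactly $k$ columns of $A$ with
\begin{equation}\label{eqn:main}
\TNorm{A-P_CA}\le\FNorm{A-P_CA}\le\sqrt{k+1}\,\FNorm{A-A_k}.
\end{equation}
In particular, eqns.~(\ref{eqn:bmd2}) and~(\ref{eqn:bmdF}) hold together, with
probability one.
\end{theorem}

The existence claim in~\cite{BMD} is witnessed by a two-stage sampling procedure.
We replace that procedure with a simpler one and do not reanalyze it. The guarantee
in Theorem~\ref{thm:main} is due to Osinsky~\cite{Osi23}, who uses yet another
algorithm. Our contribution is the proof. It rests on two observations: one may
assume that the $k$ leading singular values are equal, and for such a matrix the
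ordinary greedy algorithm already attains the factor $\sqrt{k+1}$.

\section{Background and prior work}

\subsection{Notation and linear algebra}

We write $R^{(j)}$ for column $j$ of a matrix $R$, and we put $p=\min\{m,n\}$. In
the singular value decomposition (SVD) $A=U\Sigma V^T$, the matrices
$U\in\mathbb{R}^{m\times p}$ and $V\in\mathbb{R}^{n\times p}$ have orthonormal
columns, and $\Sigma=\diag(\sigma_1,\dots,\sigma_p)$ with
$\sigma_1\ge\dots\ge\sigma_p\ge0$. The first $k$ columns of $V$ form $V_k$, and
$\FNormS{A-A_k}=\sum_{i>k}\sigma_i^2$. As in~\cite{BMD}, arithmetic is exact and
the SVD is charged $O(mnp)$ operations.

A choice of $k$ column indices is recorded by the matrix $S$ made of those columns
of $I_n$, so that $C=AS$. We use two textbook facts:
$\FNorm{MR}\le\TNorm{M}\FNorm{R}$, and $\FNorm{A-P_CA}\le\FNorm{A-CX}$ for every
$X\in\mathbb{R}^{k\times n}$.

\subsection{Related prior work}

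Table~\ref{tb:prior} lists the main earlier approaches and what their proofs use.
Our proof does not depend on any of these results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|p{6.3cm}|}
\hline
\textbf{Method} & \textbf{Frobenius ratio} & \textbf{Ingredients of the proof}\\
\hline\hline
Two-stage sampling~\cite{BMD} & $\Theta(k\log^{1/2}k)$ &
 Matrix concentration, rank-revealing QR, sampled matrix products\\ \hline
Volume sampling~\cite{DRVW06,DR10} & $\sqrt{k+1}$ &
 Determinants, characteristic polynomials\\ \hline
Osinsky's pivoting~\cite{Osi23} & $\sqrt{k+1}$ &
 Oblique projection, block inverse update, an orthogonality invariant,
 averaging\\ \hline
Randomized pivoting~\cite{CK24,Epp25} & $\sqrt{k+1}$ &
 Products of oblique projections, or volume sampling identities\\ \hline
This note & $\sqrt{k+1}$ & Orthogonal projection, averaging\\ \hline
\end{tabular}
\caption{Guarantees for exactly $k$ columns. For randomized methods, the ratio
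holds with constant probability or in root mean square.}
\label{tb:prior}
\end{table}

In theoretical computer science, the factor $\sqrt{k+1}$ originates in the volume
sampling argument of Deshpande, Rademacher, Vempala, and Wang~\cite{DRVW06}.
Deshpande and Rademacher~\cite{DR10} made it constructive, at a cost above that of
one SVD.

In numerical linear algebra, Osinsky~\cite{Osi23} reached the same factor with one
SVD. His is the closest work to ours, and the simplest earlier proof of
Theorem~\ref{thm:main} that we know. Like~\cite{BMD}, it bounds the oblique
residual $A-AS(V_k^TS)^{-1}V_k^T$. It ($i$)~rewrites this residual in terms of
$A-A_k$; ($ii$)~triangularizes $V_k^TS$ and derives a rank-one update from a block
inverse; ($iii$)~shows that the updated residual stays orthogonal to the unused part
of $V_k^T$; and ($iv$)~picks a column by averaging, losing a factor $1+1/r$ when $r$
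steps remain. Cortinovis and Kressner~\cite{CK24} randomized this argument, and
Epperly~\cite{Epp25} rederived their result from identities for volume sampling.
Our induction shares the averaging and the factors $1+1/r$ of step~($iv$). Steps
($i$)--($iii$) give way to the identity $A=MB$ of Lemma~\ref{lem:transfer} and a
dimension count, and only one matrix is updated. The oblique approach does give
more than Theorem~\ref{thm:main} asks for, since it accepts any rank-$k$
approximation in place of $A_k$ and controls the oblique residual itself.

The greedy rule that we use is standard~\cite{FGK11}. Its general
analyses~\cite{ABF16,FL24} obtain relative error by taking more than $k$ columns.
The one-step estimate in eqn.~(\ref{eqn:gain}) is also known, as the formula for the
expected gain of adaptive sampling; see~\cite{CETW25}
and~\cite[eqn.~(2.6)]{MS26}. Replacing a group of eigenvalues by their mean is a
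familiar way to locate the worst case inside an analysis~\cite{GS12,CETW25}. We are
not aware of earlier work that raises the leading singular values of the input in
order to make $k$ greedy steps suffice.

\section{A greedy algorithm for the CSSP}\label{sxn:alg}

\subsection{Detailed description of the algorithm}

We may assume that $A\ne0$, since otherwise any columns will do. We may also assume
that $k\le p$. Indeed, if $m<k\le n$, the algorithm with parameter $m$ has zero
error by eqn.~(\ref{eqn:main}), and any $k-m$ further columns can be added.

A \emph{greedy step} on a nonzero matrix $R$ selects, among the nonzero columns, one
whose direction $q=R^{(j)}/\|R^{(j)}\|_2$ maximizes $\TNorm{R^Tq}$. It then replaces
$R$ by $(I-qq^T)R$.

\begin{framed}
\noindent\textbf{Algorithm 1: Flatten, then select greedily.}

\smallskip
\noindent\textbf{Input:} a nonzero $A\in\mathbb{R}^{m\times n}$ and an integer
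$1\le k\le p$.

\noindent\textbf{Output:} an $m\times k$ column submatrix $C$ of $A$.
\begin{enumerate}
\item \textbf{Initial setup:} Compute $A=U\Sigma V^T$, and rescale $A$ so that
$\sigma_1=1$.
\item \textbf{Flattening:} Form $B=DV^T$, where
$D=\diag(1,\dots,1,\sigma_{k+1},\dots,\sigma_p)$.
\item \textbf{Greedy selection:} Starting from $R=B$, take $k$ greedy steps. Return
the columns of the input matrix that have the $k$ selected indices.
\end{enumerate}
\end{framed}

Eqn.~(\ref{eqn:main}) is invariant under scaling, so we take $\sigma_1=1$ from now
on. Step~3 is the Gram--Schmidt process with a particular pivot order. Thus, at all
times,
\begin{equation}\label{eqn:gs}
R=(I-P)B,
\end{equation}
where $P$ is the orthogonal projection onto the span of the columns of $B$ selected
so far. A selected column of $R$ becomes zero and stays zero, so no index is
repeated. Lemma~\ref{lem:greedy} will show that all $k$ steps can be taken.

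\subsection{Running time analysis}\label{sxn:time}

By eqn.~(\ref{eqn:gs}), each candidate direction $q$ has $Pq=0$. Hence
$R^Tq=B^Tq=VDq$, and its score is $\TNorm{R^Tq}=\TNorm{Dq}$. Since $D$ is diagonal,
scoring all columns and updating $R$ take $O(pn)$ operations. The $k$ steps cost
$O(kpn)$, so the total, including the SVD, is $O(mnp)=O(\min\{mn^2,m^2n\})$.

\subsection{Intuition underlying the algorithm}

On $A$ itself, the greedy rule may accept a column that tilts out of the leading
singular subspace because it points toward a slightly larger singular value. The
approximation ratio is then unbounded, even for $k=2$~\cite[Section~2.4]{MS26}.
After flattening, all directions in that subspace have the same score, and only the
tilt matters. Selecting from $V_k^T$, as in~\cite{BMD,CK24}, also equalizes these
directions. But it discards $A-A_k$, whose effect must then be recovered through
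$(V_k^TS)^{-1}$. The matrix $B$ keeps both parts, so its residual bounds that of $A$
directly.

\section{Proof of Theorem~\ref{thm:main}}

We first analyze the greedy rule on a matrix that has $k$ singular values equal to
one (Lemma~\ref{lem:greedy}). We then check that flattening can only increase the
error (Lemma~\ref{lem:transfer}).

\subsection{Bounding the greedy residual}

\begin{lemma}\label{lem:greedy}
Let $k\ge0$, and suppose that $RR^Tu=u$ for all $u$ in a subspace $L$ of dimension
at least $k$. Then $k$ greedy steps can be taken from $R$, and they end at a matrix
$\Rend$ with
$$\FNormS{\Rend}\le(k+1)\big(\FNormS{R}-k\big).$$
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the two sides are equal. Let $k\ge1$ and put
$x=\FNormS{R}$. At least $k$ singular values of $R$ equal one, so $R\neq0$ and
$\FNormS{R^TR}\ge k$. The direction $q$ chosen in the first step satisfies
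$\|R^TR^{(j)}\|_2^2\le\|R^Tq\|_2^2\,\|R^{(j)}\|_2^2$ for every $j$. Summing over $j$
gives
\begin{equation}\label{eqn:gain}
\TNormS{R^Tq}\ge\frac{\FNormS{R^TR}}{\FNormS{R}}\ge\frac kx.
\end{equation}
By the Pythagorean theorem, $R'=(I-qq^T)R$ has
$\FNormS{R'}=x-\TNormS{R^Tq}\le x-k/x$. Moreover,
$R'R'^T=(I-qq^T)RR^T(I-qq^T)$ fixes every vector of $L\cap q^\perp$, a subspace of
dimension at least $k-1$. The induction hypothesis, applied to $R'$, now yields
\[
\FNormS{\Rend}\le k\Big(x-\frac kx-(k-1)\Big)
=(k+1)(x-k)-\frac{(x-k)^2}{x}\le(k+1)(x-k).\qedhere
\]
\end{proof}

\subsection{Bounding the Frobenius norm of $A-P_CA$}

\begin{lemma}\label{lem:transfer}
If Algorithm~1 ends at $\Rend$ and returns $C=AS$, then
$\FNorm{A-P_CA}\le\FNorm{\Rend}$.
\end{lemma}

\begin{proof}
By eqn.~(\ref{eqn:gs}), $\Rend=B-BSX$ for some $k\times n$ matrix $X$. The matrix
$M=U\diag(\sigma_1,\dots,\sigma_k,1,\dots,1)$ satisfies $A=MB$ and $\TNorm{M}=1$.
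Therefore
\[
\FNorm{A-P_CA}\le\FNorm{A-ASX}=\FNorm{M\Rend}\le\FNorm{\Rend}.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

The matrix $BB^T=D^2$ fixes the first $k$ coordinate vectors, so
Lemma~\ref{lem:greedy} applies to $B$. Together with Lemma~\ref{lem:transfer}, it
gives
$$
\FNormS{A-P_CA}\le(k+1)\big(\FNormS{B}-k\big)
=(k+1)\sum_{i>k}\sigma_i^2=(k+1)\FNormS{A-A_k}.
$$
The spectral norm never exceeds the Frobenius norm, so eqn.~(\ref{eqn:main})
follows. For $k\ge2$ we have $k\log k\ge1$, and hence
$\sqrt{k+1}\le2k^{3/4}\log^{1/4}k\le2k\log^{1/2}k$. This gives
eqns.~(\ref{eqn:bmd2}) and~(\ref{eqn:bmdF}). The running time was established in
Section~\ref{sxn:time}.\qed

\medskip
Eqn.~(\ref{eqn:main}) also implies the explicit form of these bounds for every
$k\ge1$. In~\cite[Section~4.4]{BMD}, the coefficients of $\FNorm{A-A_k}$ are
$8\gamma/c^{1/4}$ and $1+8\gamma$, where $c\ge2k$ is the sample size and
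$\gamma=\sqrt{2k(c-k)+1}\ge\sqrt{kc}$. Both are at least $8\sqrt k$, which exceeds
$\sqrt{k+1}$.

\end{document}
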